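\documentclass[aps,prb,preprint,amssymb,amsmath]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\WI}{\text{WL}\times\text{I}}

\begin{document}

\title{Weak-field Hall coefficient of a disordered 2D electron gas:
Second-order theory of weak localization and interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The correction to the Hall conductivity caused by the interplay of weak
localization and electron-electron interaction is calculated to
double-logarithmic accuracy for a two-dimensional electron gas with
white-noise disorder. The interplay has been proposed as the origin of
the low-field anomaly of the Hall coefficient $R_H$, on the assumption
that it is negligible in $\sigma_{xy}$. We show that this assumption
fails. In fields above the thermal scale, the relative correction to
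$\sigma_{xy}$ is at least two thirds of that to $\sigma_{xx}$. We obtain
$R_H(B,T)$ in closed form for any strength of the triplet interaction,
and find that $|R_H|$ has a dip at low field only if this interaction is
strong enough. For the sample in which the anomaly was analyzed, the
theory accounts for the temperature dependence of the conductivity, but
gives a Hall anomaly much smaller than the observed one.
\end{abstract}

\maketitle

\section{Introduction}

At low temperature the conductivity of a disordered two-dimensional (2D)
electron gas acquires two logarithmic corrections, one from weak
localization (WL) and one from electron-electron interaction.\cite{AA85}
In first order their effect on the Hall coefficient is simple. The
relative WL correction to $\sigma_{xy}$ is twice that to $\sigma_{xx}$,
so it cancels in $R_H$.\cite{Fuk80,AKLL80,Khodas03} The interaction
correction enters only $\sigma_{xx}$ and is insensitive to a weak field.
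One therefore expects $R_H$ not to depend on $B$. Yet $|R_H|$ often has a
dip, known as the beak, in fields below $B_{tr}=1/2el^2$, where $l$ is
the mean free path (we put $\hbar=k_B=1$).\cite{Minkov10,Kunt13}

Minkov \emph{et al.}\cite{Minkov10} attributed the beak in strongly
disordered quantum wells to the second-order correction
$\delta\sigma^{\WI}$, which mixes localization and interaction. Their
analysis rests on the assumption
\begin{equation}
\delta\sigma_{xy}^{\WI}\ll\mu B\,\delta\sigma_{xx}^{\WI},
\label{assume}
\end{equation}
where $\mu$ is the mobility. Theories of the interplay deal with
$\sigma_{xx}$,\cite{Alei99,Min04,FinRev,BGM15} and to our knowledge
$\delta\sigma_{xy}^{\WI}$ has not been calculated. Other sources of a
nonlinear Hall effect have been studied instead, namely classical memory
effects,\cite{Dmit08} macroscopic inhomogeneity,\cite{Kunt20} and the
first-order correction in the Cooper channel.\cite{MTF12}

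The difficulty is that the Hall effect requires particle-hole asymmetry,
which the usual sigma model discards. The asymmetric terms of the model,
and their renormalization without interaction, were studied by Wang
\emph{et al.}\cite{Wang92} Schwiete\cite{Schwiete21} derived such terms
for the interacting gas at $B=0$. We build on these works and on the
background-field method of Finkel'stein.\cite{FinRev}

In this paper we calculate the whole double-logarithmic part of
$\delta\sigma_{xy}^{\WI}$, and from it $R_H(B,T)$. Two steps are new.
First, the interaction renormalizes an asymmetric four-gradient term, and
so spoils the cancellation of WL in $R_H$. Second, disorder generates a
Cooper-channel interaction, which we show changes $\sigma_{xx}$ and
$\sigma_{xy}$ by equal relative amounts. The result,
Eqs.~(\ref{rxy}) and (\ref{RH}), replaces the assumption (\ref{assume})
and contains no new parameters.

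\section{Theoretical details}

We consider a parabolic band with white-noise disorder at
$E_F\tau\gg1$, $T\tau\ll1$, and $B\ll B_{tr}$. Zeeman and spin-orbit
splittings are neglected. The density of states per spin is $\nu$, the
diffusion coefficient is $D=E_F\tau/m$, and $D'=dD/dE_F=\tau/m$. The small
parameter is $t=G_0/\sigma_0=1/(4\pi^2\nu D)$, where $G_0=e^2/\pi h$ and
$\sigma_0$ is the Drude conductivity. To an energy $\Omega$ we assign the
logarithm $\cL=\ln(1/\Omega\tau)$. Interaction corrections are cut off at
$\cL_T$ and Cooperons at $\cL_B$, where
\begin{equation}
\cL_T=\ln\frac1{T\tau},\quad
\cL_B=\min\Big(\ln\frac{B_{tr}}B,\ \ln\frac{\tau_\phi}\tau\Big),\quad
\cL_m=\min(\cL_B,\cL_T),
\end{equation}
and $\tau_\phi$ is the dephasing time.

The electrons interact by the Coulomb law and by a contact spin-spin
coupling with an energy-independent amplitude $\gamma_2\ge0$. As in
Ref.~\onlinecite{Minkov10}, the bare Cooper amplitude is neglected. The
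interaction is carried by a field $\hat\phi$ with one charge and three
spin components. Their screened propagators are\cite{AA85,FinRev}
\begin{equation}
V(q,\omega)=\frac F{2\nu}\,\frac{|\omega|+Dq^2}{|\omega|+(1+F)Dq^2},
\label{V}
\end{equation}
with $F=\infty$ for charge and $F=-\gamma_2/(1+\gamma_2)$ for spin.

Averaging over disorder gives the weight $e^{-S}$ with
\begin{equation}
2S=\frac{\pi\nu}{4\tau}\operatorname{Tr}Q^2-\operatorname{Tr}\ln\Big[
E_F+i(\hat\varepsilon+\hat\phi)+\frac{(\partial_\mu+A_\mu)^2}{2m}
+\frac{iQ}{2\tau}\Big].
\label{trln}
\end{equation}
The matrices act in the replica, Matsubara, spin, and time-reversal
spaces. The vector potential $A_\mu$ is proportional to the Pauli matrix
$\tau_3$ of the last space, and its curl is $b\tau_3$, with $b$ imaginary
and $|b|=|eB|$. The soft modes are $Q=U\Lambda U^{-1}$ with
$\Lambda=\operatorname{sgn}\hat\varepsilon$. We call a matrix diagonal
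($\parallel$) if it commutes with $\Lambda$ and off-diagonal ($\perp$) if
it anticommutes. Split $U^{-1}(\partial_\mu+A_\mu)U$ into a diagonal part
$a_\mu$ and an off-diagonal part $u_\mu=iv_\mu$, and define
\begin{equation}
\cE=U^{-1}(\hat\varepsilon+\hat\phi)U,\quad \Phi=U^{-1}b\tau_3U,\quad
M=-u_\mu u_\mu,\quad N=[u_x,u_y].
\end{equation}
The derivative $\nabla_\mu=\partial_\mu+[a_\mu,\cdot\,]$ has curvature
$\Theta=\Phi_\parallel-N$. Charge conjugation $X\to\bar X$ reverses the
order of factors, preserves $\Lambda$ and $\cE$, and changes the signs of
$u_\mu$ and $\Phi$.

We assign dimension one to $u$ and $\nabla$, and two to $\cE$ and $\Phi$.
The Hall effect comes from terms that are odd under
$(\Lambda,\cE)\to-(\Lambda,\cE)$, and these first appear at dimension
four. For off-diagonal $X$ one has $\tr\Lambda XX'=-\tr\Lambda X'X$. Hence
every scalar of the form $\tr\Lambda\,\nabla u\,\nabla u$ vanishes, and
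\begin{equation}
W\equiv\tr\Lambda N^2=\tr\Lambda M^2=-\tr\Lambda u_\mu u_\nu u_\nu u_\mu,
\qquad \tr\Lambda u_\mu u_\nu u_\mu u_\nu=0 .
\label{W}
\end{equation}
Conjugation excludes $\tr\cE\nabla_\mu u_\mu$. The coefficients of
$\tr\Lambda\cE^2$ and $\tr\cE M$ are fixed by shifting $E_F$, and the
first is zero because $\nu$ is constant. The action is therefore
\begin{equation}
2S=\int d^2r\,\tr\Big\{\pi\nu\big[(D+iD'\cE)M-\cE\Lambda\big]
+\Lambda\big(c_0\Phi^2+c_1\Phi N+c_2N^2\big)\Big\}.
\label{S}
\end{equation}
If $Q$ commutes with $\tau_3$, the $c_1$ term is the topological term of
Pruisken,\cite{Pruisken84} so that $\sigma_{xy}\propto Bc_1$.

The bare $c_0$ describes the $B^2$ term in the electron density and
vanishes for a parabolic band. To find $c_1$ and $c_2$ we expand the right
side of Eq.~(\ref{trln}) at $Q=\Lambda$ in a constant $v_\mu$. Let $G_\pm$
be the retarded and advanced Green functions, and $\pi_\mu$ the kinetic
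momentum. In the block $\tau_3=1$ the second-order term is
$\tr(v_\mu^{+-}v_\nu^{-+})$ times the Drude expression
\[
m^{-2}\operatorname{Tr}G_+\pi_\mu G_-\pi_\nu
=2\pi\nu D\,(\delta_{\mu\nu}-ibD'\epsilon_{\mu\nu}).
\]
Since $\tr\Lambda N=-2\epsilon_{\mu\nu}\tr v_\mu^{+-}v_\nu^{-+}$, this
gives $c_1=i\pi\nu DD'$.

At $B=0$ a constant $v_\mu$ has $\Phi=N$, so the coefficient of $W$ in
fourth order is $c_0+c_1+c_2$. It has two contributions. The diagram with
one vertex $M/2m$ and two vertices $\mathbf p\cdot\mathbf v/m$ gives
$-i\pi\nu DD'W$, because the energy integral of $G_\pm^2G_\mp$ is
$\mp2\pi i\tau^2$. The massive diagonal fluctuation $P=Q-\Lambda$ has the
action
\[
\frac{\pi\nu}{4\tau}\tr P^2
-\pi\nu D\tr P\Big(\Lambda-\frac i{2E_F\tau}\Big)M ,
\]
whose stationary value contains $+i\pi\nu DD'W$. The two cancel, and so
\begin{equation}
c_1=-c_2=i\pi\nu DD'.
\label{bare}
\end{equation}

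\section{Results and discussion}

We begin by fixing what is meant by the interplay terms. As in
Ref.~\onlinecite{Minkov10}, they are the remainders left when WL is
absorbed in the mobility and the Altshuler-Aronov correction is added to
$\sigma_{xx}$:
\begin{equation}
\sigma_{xx}=\sigma_0(1-t\cL_B-Kt\cL_T)+\delta\sigma_{xx}^{\WI},\qquad
\sigma_{xy}=\mu B\sigma_0(1-t\cL_B)^2+\delta\sigma_{xy}^{\WI}.
\label{def}
\end{equation}
Here $\mu$ is the Drude mobility and
$K=1+3[1-(1+1/\gamma_2)\ln(1+\gamma_2)]$. The field-independent
second-order term due to the flow of $\gamma_2$ is absorbed in $K$.

A term of order $t^2\cL^2$ comes from two nested loops. The loop at higher
energy changes the action, and the loop at lower energy converts that
change into a correction to $c_1$. The latter can be evaluated for a
background that commutes with $\tau_3$. Diffusons in such a background
feel $B$ only through the topological term, so they cannot change $c_1$.
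The second loop must therefore be a Cooperon loop. Either it has no
interaction vertex, and is the WL loop, or it has one vertex in the Cooper
channel. This leaves three things to calculate: the WL loop for arbitrary
$c_1$ and $c_2$, the interaction correction to these constants, and the
effect of the Cooper vertex generated by the first loop.

Let us start with the WL loop. Its noninteracting flow is the subject of
Ref.~\onlinecite{Wang92}, and we derive it here in the form we need. Put
$U\to Ue^\xi$ with off-diagonal $\xi$, so that
\begin{equation}
u_\mu\to u_\mu+\nabla_\mu\xi+\tfrac12[[u_\mu,\xi],\xi].
\label{var}
\end{equation}
The quadratic action is proportional to $\tr\xi(\nabla^2+\hat M)\xi$, where
$\hat M\xi=\{M,\xi\}+2u_\mu\xi u_\mu$. The logarithmic parts of the
averages are
\begin{align}
\langle\xi X\xi\rangle&=\rho\,\bar X_\perp,\nonumber\\
\langle\nabla_\mu\xi\,X\,\nabla_\nu\xi\rangle
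&=\tfrac12\big\langle\xi X\big(\delta_{\mu\nu}\hat M\xi
-\epsilon_{\mu\nu}[\Theta,\xi]\big)\big\rangle .
\label{contr}
\end{align}
In the first line we have dropped contractions that split the trace. They
produce a factor $\tr1$, $\tr\Lambda$, $\tr\Lambda u_\mu u_\nu$, or
$\tr\Lambda\Phi$, and these vanish by the replica limit or by conjugation.
The second line follows from integration by parts and the equation of
motion. Terms containing $\cE$ still contain it after averaging, so they
do not contribute to $c_{1,2}$.

Equations (\ref{var}) and (\ref{contr}) give $\delta D/D=2\rho$, which
identifies $2\rho=-t\,\delta\cL$. For the variations of $N$ of first and
second order in $\xi$ they give $\langle\delta_2N\rangle=2\rho N$ and
\begin{align*}
\langle\tr\Lambda(\delta_1N)^2\rangle
&=\tfrac12\langle\tr\Lambda\xi[M,\hat M\xi]\rangle
+\epsilon_{\mu\nu}\langle\tr\Lambda\xi u_\nu[\Theta,\xi]u_\mu\rangle\\
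&=-2\rho W-2\rho\tr\Lambda\Theta N=-2\rho\tr\Lambda\Phi N .
\end{align*}
Thus $\tr\Lambda\Phi N$ changes by $2\rho\tr\Lambda\Phi N$, and $W$
changes by $4\rho W-2\rho\tr\Lambda\Phi N$. Equivalently,
\begin{equation}
\frac{d\ln c_1}{d\cL}=-(2+\eta)\,t,\qquad \frac{d\ln c_2}{d\cL}=-2t,\qquad
\eta=-\frac{c_1+c_2}{c_1}.
\label{WL}
\end{equation}
The WL correction to the Hall coefficient is then
$\delta R_H/R_H=\eta\,\delta\sigma^{\text{WL}}/\sigma$. The bare values
(\ref{bare}) have $\eta=0$, and the flow (\ref{WL}) preserves this value.
We recover the known absence of a WL correction to
$R_H$,\cite{Fuk80,AKLL80,Shapiro81} and see that it depends on the
relation $c_2=-c_1$.

We now show that the interaction breaks this relation. The relevant
fluctuation connects the slow states to a state $f$ of large frequency
$\omega$. With $s=\operatorname{sgn}\omega$, it is
\[
\xi=wf^\dagger-fw^\dagger,\qquad w=\Pi w,\qquad \Pi=\tfrac12(1-s\Lambda).
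\]
We work in one $\tau_3$ block of slow states, for one spin direction. The
conjugate block cancels the factor 2 in Eq.~(\ref{S}). Let $\Phi$ equal
$b$ on the slow states and $b_f$ on $f$, so that
$[\nabla_x,\nabla_y]w=(b-b_f-N)w$. For a diffuson $b_f=b$, and for a
Cooperon $b_f=-b$. Let $j$ be the column of $U^{-1}\hat\phi\,U$ that
connects $f$ to the slow states. To second order in $w$ and $j$,
\begin{align*}
u_\mu&\to u_\mu+\nabla_\mu\xi-\tfrac12\{u_\mu,ww^\dagger\},\\
\cE&\to(\omega+j^\dagger w+w^\dagger j-\omega w^\dagger w)ff^\dagger
+\big[(j-\omega w)f^\dagger+\text{H.c.}\big]
+\omega ww^\dagger-jw^\dagger-wj^\dagger,
\end{align*}
and $\Phi_\parallel$ changes by
$(b_f-b)(ww^\dagger-w^\dagger w\,ff^\dagger)$. Substitution in
Eq.~(\ref{S}) gives the action density
\begin{align}
S_2={}&2\pi\nu\big[w^\dagger(|\omega|-D\nabla^2-DM)w
-s(j^\dagger w+w^\dagger j)\big]\nonumber\\
&+i\pi\nu D'h_1-2sc_2h_2+2sc_1(b-b_f)\,w^\dagger Nw,
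\label{S2}\\
h_1={}&\omega\big(|\nabla w|^2+w^\dagger Mw\big)
-\big(j^\dagger Mw+j^\dagger u_\mu\nabla_\mu w+\text{c.c.}\big),\nonumber\\
h_2={}&|\epsilon_{\mu\nu}u_\mu\nabla_\nu w|^2
+\epsilon_{\mu\nu}\nabla_\mu w^\dagger N\nabla_\nu w
-w^\dagger(N^2+\epsilon_{\mu\nu}u_\mu Nu_\nu)w .\nonumber
\end{align}
The last term of $S_2$ is the sum of three pieces:
$s(b-b_f)w^\dagger Nw$ from the change of $\Phi$,
$-s(b+b_f)\epsilon_{\mu\nu}\nabla_\mu w^\dagger\nabla_\nu w$ from
$[\nabla_x\xi,\nabla_y\xi]$, and $2sb\,w^\dagger Nw$ from the
anticommutator in $u_\mu$.

The field $\hat\phi$ couples to diffusons, for which $B$ drops out of
$S_2$. The sum over the internal labels of $f$ gives a unit matrix, so
the result again has the form (\ref{S}), with $\delta c_1=0$. To find
$\delta c_2$ we solve for $w$ using the first line of Eq.~(\ref{S2}),
insert the solution in $h_1$ and $h_2$, and average over $\phi$.

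For a harmonic $\phi\,e^{i\mathbf{qr}}$, collect the solutions for all
slow states in the matrix $w=s\phi\,e^{i\mathbf{qr}}XU^{-1}$. Derivatives
of $u$ do not contribute to $W$, so we may treat $u$ as constant. Then
$\nabla_\mu$ acts as $X\to iX(q_\mu-v_\mu)$. For the moment set $D=1$, and
write
\[
\cD=\frac1{|\omega|+q^2},\qquad y=|\omega|\cD,\qquad \alpha=1-2y,\qquad
p=\mathbf q\cdot\mathbf v .
\]
The equation for $X$ is $X/\cD-2Xp+[X,M]=\Pi$. Its solution is
$X=\cD\,\Pi(1+X_1+X_2+\dots)$, with
\begin{gather*}
X_1=2\cD p,\qquad X_2=4\cD^2p^2,\qquad X_3=8\cD^3p^3-2\cD^2[p,M],\\
X_4=16\cD^4p^4-4\cD^3\big([p,M]p+[p^2,M]\big).
\end{gather*}

We average over the direction of $\mathbf q$ with Eq.~(\ref{W}), and use
an arrow for the part proportional to $W$. In units of $-sW/2$,
\begin{gather*}
\tr X\to4\cD^4q^2,\qquad
\tr X^\dagger X=-\partial_{|\omega|}\tr X\to16\cD^5q^2,\\
\tr X^\dagger MX\to6\cD^4q^2,\qquad \tr MX\to2\cD^3q^2,\qquad
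\tr u_\mu\nabla_\mu X\to0 .
\end{gather*}
The equation of motion gives
$|\nabla X|^2=\tr(X-|\omega|X^\dagger X+X^\dagger MX)$. Therefore
\begin{equation}
h_1\to2\cD^2(1-y)(1-2y)^2\,W .
\label{h1}
\end{equation}

For $h_2$ take the $x$ axis along $\mathbf q$. To the order needed,
\begin{gather*}
\nabla_xX=i\cD\Pi(q+\alpha v_x+2\cD q\alpha v_x^2),\qquad
\nabla_yX=-i\cD\Pi(v_y+2\cD qv_xv_y),\\
\epsilon_{\mu\nu}u_\mu\nabla_\nu X=\cD(1-\Pi)\big[qv_y+v_xv_y+\alpha v_yv_x
+2\cD q(v_x^2v_y+\alpha v_yv_x^2)\big].
\end{gather*}
The angular averages of $\tr\Lambda v_x^2v_y^2$,
$\tr\Lambda v_xv_y^2v_x$, and $\tr\Lambda v_xv_yv_xv_y$ are $W/2$, $-W/2$,
and $0$, and likewise with $x$ and $y$ exchanged. The three terms of $h_2$
then give $s\cD^2W$ times $(1-3\alpha^2)/4$, $-1/2$, and $1$. Their sum is
\begin{equation}
h_2\to3s\,\cD^2y(1-y)\,W .
\label{h2}
\end{equation}
Both (\ref{h1}) and (\ref{h2}) vanish at $q=0$, where $y=1$. Gauge
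invariance requires this, and it removes the Coulomb singularity of $V$.

The first line of Eq.~(\ref{S2}) contributes $-2\pi\nu V\tr X$. Its $W$
part is odd in $\omega$ and cancels, while its second-order part
renormalizes $D$. We restore $D$, use Eq.~(\ref{bare}), and sum over the
four channels. For any function $\psi$, Eq.~(\ref{V}) gives
\[
2\sum\int\frac{d\omega\,d^2q}{(2\pi)^3}\,V\cD^2(1-y)\psi(y)
=t\,\delta\cL\int_0^1g(y)\psi(y)\,dy,\qquad
g(y)=1-\frac{3\gamma_2(1-y)}{1+\gamma_2y}.
\]
This expression equals $-\delta D/D$ for $\psi=1$, which reproduces
$K=\int_0^1g\,dy$. By Eqs.~(\ref{h1}) and (\ref{h2}), it equals
$-\delta c_2/c_2$ for $\psi=3y+(1-2y)^2$. Since $c_1$ is unchanged, we
obtain
\begin{align}
\eta&=-Y\,t\,\min(\cL,\cL_T),\label{eta}\\
Y&=\int_0^1g(y)(1-y+4y^2)\,dy\nonumber\\
&=\frac{13}3+\frac9{\gamma_2}+\frac{12}{\gamma_2^2}
-\frac{3(1+\gamma_2)(4+\gamma_2+\gamma_2^2)}{\gamma_2^3}\ln(1+\gamma_2).
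\label{Y}
\end{align}
For the Coulomb interaction alone ($\gamma_2\to0$), $K=1$ and $Y=11/6$.

It remains to treat the Cooper channel. Its vertex is generated when a
fluctuation $\xi$ of large momentum $k$ and low frequency is contracted
together with the static interaction $V(k,0)$.\cite{FinRev} We need the
asymmetric part of this vertex as well. Write the interaction part of
$\cE$ as $\phi I$, where $I$ is a matrix in frequency and spin. Only the
following terms of $2S$, averaged over the direction of $\mathbf k$, give
a logarithm:
\[
\tr\Big\{-\pi\nu k^2(D+iD'\cE)\xi^2+\tfrac12c_2k^2\Lambda[\xi,u_\mu]^2
-\pi\nu\phi\,\xi[\Lambda-iD'M,I]\Big\}.
\]
To leading order $\xi=-\phi\Lambda I_\perp/Dk^2$. Inserting this and using
$\tr\Lambda\{I_\perp,u_\mu\}^2=2\tr\Lambda I_\perp^2M$, we find the local
vertex
\begin{equation}
\delta S=-\frac{\pi\nu}2\,\frac{\cL}{4\pi D}\,T\sum_IV(k,0)\int d^2r\,
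\tr I_\perp^2Z,\qquad Z=1-iD'\Big(\frac{\cE_\parallel}D+\Lambda M\Big).
\label{gen}
\end{equation}
Here $I_\perp^2$ stands for $\frac12\{I_\perp,I_\perp^\dagger\}$, and the
sum runs over channels, replicas, and transferred frequencies.

In the second loop we expand Eq.~(\ref{gen}) in a Cooperon $w$. In the
unrotated frame the trace is $\sum_\pm\tr IP_\mp I^\dagger Z_\pm$, where
$P_\pm=(1\pm Q)/2$ and $Z_\pm=P_\pm UZU^{-1}$. If both factors $\xi$ come
from the same matrix, the result is a product of traces or a term
containing $\cE$, and does not affect $c_1$. If one comes from each, there
are two contractions, with frequency transfer $0$ (Hartree) and $\omega$
(exchange). The variation of $P_\mp$ is off-diagonal, so only the rotation
$[\xi,Z_\pm]$ of $Z_\pm$ contributes. Including the conjugate block, both
contractions have the orbital factor
\[
\sum_\pm\tr[\xi,P_\mp][\xi,Z_\pm]=2\tr\xi^2Z=-4w^\dagger(Z+Z_{ff})w .
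\]
Their spin weights are $4$ and $-2$ in the charge channel, and $0$ and
$-6$ in the three spin channels together. With $V(k,0)=1/2\nu$ and
$-\gamma_2/2\nu$, respectively, the weights add up to $\Gamma/\nu$, where
$\Gamma=1+3\gamma_2$. The $M$ term of $Z$ cannot produce $bN$. The rest
gives $Z+Z_{ff}=2D/D_\omega$ to first order in $D'$, where
$D_\omega=D+iD'\omega/2$. The action density per spin is thus
\begin{equation}
\delta S=\int d\omega\,\gamma_c\big|_{D\to D_\omega}\,
\tr\mathcal C_\omega(\mathbf r,\mathbf r),\qquad
\gamma_c=\tfrac12\Gamma t\cL,
\label{Sc}
\end{equation}
where $\mathcal C_\omega=2\pi\nu\langle ww^\dagger\rangle$. The amplitude
is thus evaluated at the mean energy of the pair.

We read off $\mathcal C_\omega$ from Eq.~(\ref{S2}) with $b_f=-b$. Only
the antisymmetric part of $u_\mu u_\nu$ can produce $bN$, and this part of
$h_2$ is
$\frac12\epsilon_{\mu\nu}\nabla_\mu w^\dagger N\nabla_\nu w\simeq
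-b\,w^\dagger Nw$. Hence, to the accuracy needed,
\[
\mathcal C_\omega^{-1}=|\omega|-D_\omega\nabla^2-\mathcal U,\qquad
\mathcal U=DM+\frac{2c_1+c_2}{\pi\nu}\,b\Lambda N .
\]
The standard heat-kernel expansion\cite{Vass03} gives the terms
\[
\tr\mathcal C_\omega(\mathbf r,\mathbf r)\supset\tr\Pi\Big[
\frac{\mathcal U}{4\pi D_\omega|\omega|}
+\frac{D_\omega(2b-N)^2}{24\pi\omega^2}\Big].
\]
The second term contributes to $b\tr\Lambda N$ only through the part of
$D_\omega\gamma_c$ that is odd in $\omega$. Summing over both signs of
$\omega$ and using $2c_1+c_2=c_1$, we obtain the Cooper-channel
corrections
\begin{equation}
\frac{d\ln\sigma_{xx}}{d\cL}=t\gamma_c,\qquad
\frac{d\ln\sigma_{xy}}{d\cL}
=t\Big[\gamma_c+\frac13\frac{\partial(D\gamma_c)}{\partial D}\Big].
\label{Cooper}
\end{equation}
The first equation and the value of $\gamma_c$ agree with the known
renormalization group, Eqs.~(18) and (21) of Ref.~\onlinecite{BGM15}. The
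generated amplitude is proportional to $1/D$, so the derivative in the
second equation vanishes. The two conductivities therefore change by the
same relative amount.

Let us collect the three contributions. With
$\theta_{B,T}=\theta(\cL_{B,T}-\cL)$ and the running coupling
$\tilde t=G_0/\sigma_{xx}(\cL)$,
\begin{align*}
d\ln\sigma_{xx}/d\cL&=-\tilde t\,(\theta_B+K\theta_T-\gamma_c\theta_B\theta_T),\\
d\ln\sigma_{xy}/d\cL&=-\tilde t\,\theta_B(2+\eta-\gamma_c\theta_T).
\end{align*}
We insert Eqs.~(\ref{eta}) and (\ref{Sc}) and
$\tilde t=t+t^2[\min(\cL,\cL_B)+K\min(\cL,\cL_T)]$, and integrate. For the
terms defined in Eq.~(\ref{def}) the result is
\begin{align}
\frac{\delta\sigma_{xx}^{\WI}}{\sigma_0}&=\frac\Gamma4\,t^2\cL_m^2,
\label{rxx}\\
\frac{\delta\sigma_{xy}^{\WI}}{\mu B\sigma_0}
&=t^2\Big[(Y-2K)\,\cL_m\Big(\cL_B-\frac{\cL_m}2\Big)
+\frac\Gamma4\cL_m^2\Big].
\label{rxy}
\end{align}
Let $R_H^\infty$ be the value of $R_H=\sigma_{xy}/B\sigma_{xx}^2$
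extrapolated to $\cL_B=0$. Then
\begin{equation}
\ln\frac{R_H}{R_H^\infty}=t^2\times
\begin{cases}
2K\cL_B\cL_T+(K_H-2K)\cL_B^2, & \cL_B\le\cL_T,\\[2pt]
K_H\cL_T^2+Y\cL_T(\cL_B-\cL_T), & \cL_B\ge\cL_T,
\end{cases}
\label{RH}
\end{equation}
where $K_H=K+Y/2-\Gamma/4$. Equations (\ref{rxy}) and (\ref{RH}) are our
main result. They have three consequences.

First, the assumption (\ref{assume}) fails. For $\cL_B\le\cL_T$, that is,
above the thermal field $B_T=T\tau B_{tr}$,
\begin{equation}
\frac{\delta\sigma_{xy}^{\WI}}{\mu B\,\delta\sigma_{xx}^{\WI}}
=1+\frac{2(Y-2K)}\Gamma\ge\frac23 .
\label{ratio}
\end{equation}
To verify the inequality, write
\[
Y-2K=-\frac16+3\gamma_2\int_0^1\frac{(1-y)(1+y-4y^2)}{1+\gamma_2y}\,dy .
\]
The numerator has integral $1/3$ and changes sign once, from positive to
negative. The weight $1/(1+\gamma_2y)$ is positive and nonincreasing, so
the integral is positive. Together with $\Gamma\ge1$ this proves the
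bound.

Second, below $B_T$ the double logarithm in $\sigma_{xx}$ does not depend
on the field, but $R_H$ does:
\begin{equation}
\frac{\Delta R_H(B)}{R_H}=Y\,\frac{G_0}{\sigma_0}\ln(T\tau)\,
\frac{\Delta\sigma^{\text{WL}}(B)}{\sigma_0}.
\end{equation}
This term has the field dependence of WL and the temperature dependence of
the interaction correction, which is the form inferred in
Ref.~\onlinecite{Minkov10}. For $Y>0$, however, it makes $|R_H|$ decrease
with increasing field.

Third, the sign of the overall change between $B_{tr}$ and $B_T$ is that
of $K_H$. This coefficient equals $5/3$ at $\gamma_2=0$. It decreases
monotonically, since $g(y)$ decreases and $\Gamma$ increases with
$\gamma_2$, and it vanishes at $\gamma_2\simeq0.59$. In second order, then,
$|R_H|$ at $B_T$ lies below $|R_H^\infty|$ only for $\gamma_2>0.59$.

The second-order formulas require $t\cL^2\ll1$, because repeated
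scattering in the Cooper channel adds $-\gamma_c^2$ to
$d\gamma_c/d\cL$.\cite{FinRev,BGM15} This restriction is easily relaxed to
$t\cL\ll1$. The ladder conserves the total frequency of the pair, and the
coefficient of its logarithm does not depend on $D$. So
Eq.~(\ref{Cooper}) still holds, with $\gamma_c=\kappa\tanh\kappa\cL$ and
$\kappa^2=\Gamma t/2$. Put $\chi=\kappa\cL_m$. The term
$\Gamma t^2\cL_m^2/4$ is then replaced by $t\ln\cosh\chi$ in
Eq.~(\ref{rxx}), and by $(t/3)(2\ln\cosh\chi+\frac12\chi\tanh\chi)$ in
Eq.~(\ref{RH}). Both replacements reduce it, so the ladder works against
the beak.

We now turn to the data of Ref.~\onlinecite{Minkov10} at $V_g=-1.7$~V. The
reported parameters are $n=1.42\times10^{12}$~cm$^{-2}$, $B_{tr}=1.26$~T,
$\tau=2.7\times10^{-14}$~s, and $\gamma_2=0.53$. They give $t=0.066$,
$K=0.32$, $Y=0.96$, and $K_H=0.15$. The ratio (\ref{ratio}) is $1.25$.

Between $12.9$ and $1.35$~K, $\cL_T$ runs from $3.1$ to $5.3$. The
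interplay adds $-\gamma_c$ to the zero-field slope of $\sigma/G_0$ against
$\ln T$. With the ladder included, this addition runs from $-0.21$ to
$-0.27$. The measured slope, $1.05\pm0.05$, differs from
$1+K=1.32\pm0.05$ by $-0.27\pm0.07$. The generated Cooper amplitude thus
accounts for the metallic term found in $\sigma_{xx}$.

The Hall anomaly is not accounted for. At $1.35$~K, Eq.~(\ref{RH}) makes
$|R_H|$ larger than $|R_H^\infty|$ at all fields. The excess at $B_T$ is
about $2\%$, or $4\%$ with the ladder, and it grows by $2\%$ per unit of
$\cL_B-\cL_T$ at lower fields. The experiment shows a dip of about $30\%$.

One comparison with earlier theory should be recorded. For a bare Cooper
amplitude independent of $D$, Eq.~(\ref{Cooper}) gives $4/3$ for the ratio
of the relative corrections to $\sigma_{xy}$ and $\sigma_{xx}$. Equation
(15) of Ref.~\onlinecite{MTF12}, for superconducting fluctuations far
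above the transition, corresponds to $1/2$. That work neglects the
particle-hole asymmetry of the Cooperon, which here contributes at the
same order. We have not traced the difference term by term. Using $1/2$
for the generated amplitude would change $K_H$ to $-0.18$ for this sample,
which is still only a $2\%$ effect.

Finally, we state the limits of the calculation. It does not determine the
terms of order $t^2\cL$, or the nonlogarithmic terms of order $t$ that may
vary near $B_{tr}$. With $t\cL_T\simeq0.35$, the sample is also near the
edge of the perturbative regime. We therefore show that the leading
interplay term does not explain its beak, but we do not identify what
does. Equation (\ref{WL}) indicates one possibility. Any short-distance
effect that makes the bare $\eta$ positive produces a first-order beak
with the shape of the WL magnetoresistance, at any conductivity. For
white-noise disorder this bare value is zero.

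\section{Conclusion}

We have calculated the double-logarithmic correction to the Hall
conductivity that results from the interplay of weak localization and
interaction in a disordered 2D electron gas. It has three sources: the
change of the conductance entering the WL loop, the renormalization of an
asymmetric four-gradient term, and the Cooper vertex generated by
disorder. The relative correction to $\sigma_{xy}$ is comparable to that
to $\sigma_{xx}$, so the latter cannot be extracted from Hall data by
neglecting the former. The resulting $R_H(B,T)$ is fixed by $\sigma_0$,
$\tau$, $\tau_\phi$, and $\gamma_2$, all of which can be measured
independently. Its overall low-field change reverses sign as the triplet
interaction grows. In the quantum well analyzed by Minkov \emph{et al.},
the interplay explains the weakened temperature dependence of the
conductivity, but its leading term is too small to explain the beak.

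\end{document}
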